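\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the odd-cycle formula for chromatic villainy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chromatic villainy $B(G)$ is the worst-case number of vertices that must
be recolored to make a shuffled optimal coloring proper again, without
altering how often each color is used. Jiang, Jiang, Li, Wang, and Zhang
proved that $B(C_{2r+1})=r$ for $r\ge2$, by way of a stronger theorem.
Assign three colors arbitrarily to the vertices of $C_{2r+1}$, using
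color $X$ exactly $m_X$ times. Then, for any realizable class sizes
$p_X$, some proper coloring with these sizes leaves at least
$\min\{p_X,\lceil m_X/2\rceil\}$ vertices of each color $X$ unchanged.
We give a short, self-contained proof of this theorem and of the exact
repair radii that follow from it. One count of two-colored paths replaces
the flows, Euler trails, and interpolation of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Shuffling the colors of an optimal proper coloring of a graph $G$ among
the vertices usually creates monochromatic edges. The villainy $B(G)$ is
the number of vertices that must be recolored, in the worst case, to
remove these edges while using each color as often as before. The weak
villainy $B_{\mathrm w}(G)$ keeps the palette but drops the condition on
the color counts.

Both parameters are due to Clark et al.~\cite{clark}, who showed that
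$B_{\mathrm w}(C_{2r+1})=r$ for $r\ge2$ and asked whether $B(C_{2r+1})$
has the same value; see also~\cite{jahanbekam}. Raleigh~\cite{raleigh}
handled the color counts $(r,r,1)$ and $(r,r-1,2)$. The question was
answered by Jiang, Jiang, Li, Wang, and Zhang~\cite{jiang}, whose account
of the earlier work we follow. They showed that the worst-case distance
from an assignment with color counts $\mathbf m$ to the proper colorings
with realizable counts $\mathbf p$ is
\[
 R(\mathbf m\to\mathbf p)=2r+1-\sum_X\min\{p_X,\lceil m_X/2\rceil\},
\]
and that each summand can be guaranteed for its own color.

We reprove these results in full. Theorems~\ref{thm:main},
\ref{thm:quota}, and~\ref{thm:directed} below are Theorems~3.1, 3.3,
and~3.15 of~\cite{jiang}. That paper also treats multipartite graphs and
extremal values, which we do not discuss.

The only earlier proof we know is the one in~\cite{jiang}. Its difficulty
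lies in changing the color counts of a coloring that is already proper.
For this it builds two kinds of auxiliary colorings and interpolates
between them and the given one, using Euler trails and a max-flow
criterion. In all it takes that criterion, nine lemmas, a proposition,
and an induction.

Our proof consists of one lemma, one proposition, and an induction. The
new idea is to single out a color $A$ whose count does not have to grow,
and to fix the class of another color $C$ first. What remains is
essentially a union of odd paths, each to be colored $ABA\cdots A$ or
$BAB\cdots B$. A one-line count shows that enough of them can take the
first pattern at no cost. This reaches the prescribed counts directly,
so there is nothing to interpolate.

The other ingredients have earlier sources. Lemma~\ref{lem:halving}
combines Lemmas~3.4 and~3.5 of~\cite{jiang}. We prove it more briefly, by
the kind of cancellation familiar from the cycle lemma~\cite{dvoretzky}.
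The easy case of Proposition~\ref{prop:independent} is the construction
in \cite[Lemma~3.12]{jiang}, and the deletion of a monochromatic edge is
the induction step of that paper. Exchanging two colors along a path is
a classical Kempe change, and the lower bound is the block example of
Clark et al. We prove everything that we use.

Theorem~\ref{thm:quota} is close in spirit to coloring with
requests~\cite{dvorak}. It also resembles the results on fair
representation by independent sets in paths and
cycles~\cite{aharoni,alishahi}, which seek independent sets containing
about half of every class of a given partition.

Section~\ref{sec:prelim} sets up the notation and proves the halving
lemma. Section~\ref{sec:cycles} contains the theorems and their proofs.

\section{Color profiles and a halving lemma}\label{sec:prelim}

Throughout, $r\ge1$, $n=2r+1$, and the colors are $A,B,C$.

\begin{definition}[Words and profiles]
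Any map $w:V(C_n)\to\{A,B,C\}$, proper or not, is a \emph{word}.
For each color $X$, write
\[
 W_X=w^{-1}(X),\qquad m_X=|W_X|,\qquad q_X=\lceil m_X/2\rceil.
\]
We call $\mathbf m=(m_A,m_B,m_C)$ the \emph{profile} of $w$. The profiles
of proper colorings are called \emph{feasible}. When a \emph{source} word
$w$ is compared with a proper \emph{target} coloring $y$, a vertex $v$
with $w(v)=y(v)=X$ is an \emph{agreement} of color $X$.
\end{definition}

\begin{definition}[Repair radii and villainy]
Let $\mathbf m$ be any profile and $\mathcal Q$ a nonempty family of
feasible profiles. Put
\[
 R(\mathbf m\to\mathcal Q)=\max_w\min_y\,|\{v:w(v)\ne y(v)\}|,
\]
where $w$ ranges over the words of profile $\mathbf m$ and $y$ over the
proper colorings with profile in $\mathcal Q$. We write
$R(\mathbf m\to\mathbf p)$ when $\mathcal Q=\{\mathbf p\}$. For feasible
$\mathbf m$, let $R(\mathbf m)=R(\mathbf m\to\mathbf m)$, and let
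$R^{\mathrm w}(\mathbf m)$ be the value when $\mathcal Q$ contains all
feasible profiles. The maxima of these two radii over feasible
$\mathbf m$ are $B(C_n)$ and $B_{\mathrm w}(C_n)$.
\end{definition}

\begin{lemma}[Halving]\label{lem:halving}
Let $w$ be a word on $C_n$ with $m_A\ge1$. The vertices can be numbered
$v_0,v_1,\ldots,v_{2r}$ around the cycle so that $v_0\in W_A$ and the sets
\[
 O=\{v_1,v_3,\ldots,v_{2r-1}\},\qquad E=\{v_2,v_4,\ldots,v_{2r}\}
\]
satisfy
\begin{gather}
 |W_A\cap O|,\ |W_A\cap E|\in\{q_A-1,\ q_A\},\label{eq:halfA}\\
 |W_B\cap E|\ge q_B,\qquad |W_C\cap O|\ge q_C.\label{eq:halfBC}
\end{gather}
\end{lemma}

\begin{proof}
We pair off vertices of $W_A$. While at least three are unpaired, the
unpaired ones cut the cycle into arcs of odd total length. Choose an arc
of odd length and pair its ends. The process stops with $q_A-1$ pairs and
one or two unpaired vertices. Let $v_0$ be one of the latter. It lies on
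none of the chosen arcs, so in either direction of numbering each pair
has one vertex in $O$ and one in $E$. At most one further vertex of
$W_A-v_0$ exists, and \eqref{eq:halfA} follows.

Put $\Delta_X=|W_X\cap E|-|W_X\cap O|$. These three integers sum to zero
and $|\Delta_A|\le1$, so $|\Delta_B+\Delta_C|\le1$. Reversing the direction
exchanges $O$ and $E$, so we may assume $\Delta_B\ge\Delta_C$. Then
$2\Delta_B\ge-1$ and $2\Delta_C\le1$. Thus $\Delta_B\ge0\ge\Delta_C$,
which is \eqref{eq:halfBC}.
\end{proof}

Given such a numbering, the \emph{base coloring} puts $A$ on $v_0$, $B$ on
$E$, and $C$ on $O$. It is proper and has profile $(1,r,r)$. It has one
agreement of color $A$, at least $q_B$ of color $B$, and at least $q_C$ of
color $C$.

\section{Odd cycles with prescribed color counts}\label{sec:cycles}

\begin{theorem}[Jiang et al.~\cite{jiang}]\label{thm:main}
If $\mathbf m=(a,b,c)$ is feasible on $C_{2r+1}$, then
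\[
 R(\mathbf m)=\left\lfloor\frac a2\right\rfloor
 +\left\lfloor\frac b2\right\rfloor+\left\lfloor\frac c2\right\rfloor.
\]
This equals $r-1$ when $a,b,c$ are all odd, and $r$ otherwise. Hence
$B(C_3)=0$, and $B(C_{2r+1})=r$ for $r\ge2$.
\end{theorem}

As in~\cite{jiang}, we obtain this from a statement in which the source
and target profiles are unrelated.

\subsection{Agreement quotas}

\begin{theorem}[Jiang et al.~\cite{jiang}]\label{thm:quota}
Let $w$ be any word on $C_{2r+1}$, and let $\mathbf p=(p_A,p_B,p_C)$ be an
integer vector with
\begin{equation}\label{eq:target}
 p_A+p_B+p_C=2r+1,\qquad p_A,p_B,p_C\le r.
\end{equation}
Then some proper coloring of profile $\mathbf p$ has at least
$\min\{p_X,q_X\}$ agreements of color $X$, for every $X$.
\end{theorem}

We refer to these three lower bounds as the \emph{quotas}. Note that
\eqref{eq:target} forces $p_X\ge1$. Independent sets in $C_{2r+1}$ have at
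most $r$ vertices, so every feasible profile satisfies \eqref{eq:target}.
The theorem itself supplies the converse. We also record that distinct
colors $X,X'$ satisfy
\begin{equation}\label{eq:pair}
 q_X+q_{X'}\le r+1,
\end{equation}
because $2(q_X+q_{X'})\le m_X+m_{X'}+2\le2r+3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Theorem~\ref{thm:quota}]
With $\mathbf p=\mathbf m$, Theorem~\ref{thm:quota} changes at most
$\sum_X(m_X-q_X)=\sum_X\lfloor m_X/2\rfloor$ vertices. For the lower bound,
take the \emph{block word} $A^{m_A}B^{m_B}C^{m_C}$. Each $W_X$ consists of
consecutive vertices, so its independent subsets have size at most $q_X$.
No proper coloring therefore has more than $q_X$ agreements of color $X$.

The sum of floors is $(2r+1-o)/2$, where $o\in\{1,3\}$ counts the odd
entries of $\mathbf m$. For $r\ge2$, the feasible profile $(r,r-1,2)$ has
$o=1$. For $r=1$, only $(1,1,1)$ is feasible.
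\end{proof}

To prove Theorem~\ref{thm:quota}, we first name the colors suitably. Call
$X$ \emph{slack} if $p_X>q_X$. If some color is not slack, name it $A$;
then $p_A\le q_A\le m_A$. If all are slack, let $A$ be any color with
$p_A\le m_A$, which exists because $\mathbf p$ and $\mathbf m$ have the
same sum. After ordering the other two colors, we have:
\begin{itemize}
\item[(N1)] $p_A\le m_A$ and $p_B\ge p_C$;
\item[(N2)] if $A$ is slack, then so are $B$ and $C$.
\end{itemize}
In particular $m_A\ge1$, so Lemma~\ref{lem:halving} applies.

\subsection{Sources with an independent color class}

\begin{proposition}\label{prop:independent}
Theorem~\ref{thm:quota} holds when \textup{(N1)} and \textup{(N2)} are
satisfied and $W_A$ is independent.
\end{proposition}

\begin{proof}
Number the vertices as in Lemma~\ref{lem:halving}. Put $d_B=r-p_B$ and
$d_C=r-p_C$, so that
\[
 0\le d_B\le d_C,\qquad d_B+d_C=p_A-1.
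\]

\emph{Case 1: $d_C<q_A$.}
By \eqref{eq:halfA}, we can choose $d_B$ vertices of $W_A\cap E$ and $d_C$
vertices of $W_A\cap O$. Recolor them $A$ in the base coloring. The result
has profile $\mathbf p$. Its $A$-class lies in $W_A$, so it is independent
and consists of $p_A$ agreements. No agreement of color $B$ or $C$ has
been lost.

\smallskip
\emph{Case 2: $d_C\ge q_A$.}
Now $p_A>q_A$, so (N2) gives $p_C\ge q_C+1$. The set $Y_0=O\setminus W_A$
contains $v_1$, which is adjacent to $v_0\in W_A$. By
Lemma~\ref{lem:halving}, it contains at least $q_C$ vertices of $W_C$ and
has size at least $r-q_A\ge p_C$. We can therefore choose $Y$ with
\[
 v_1\in Y\subseteq Y_0,\qquad |Y|=p_C,\qquad |Y\cap W_C|\ge q_C.
\]
This will be the $C$-class of the target.

For $v_1\in Z\subseteq O$, call the components of $C_n-v_0-Z$ the
\emph{pieces} of $Z$. Each is a path that begins and ends in $E$. A piece
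is \emph{free} if all of its vertices in $E$ belong to $W_A$. We claim
that $Y$ has at least $d_B$ free pieces.

Since $W_A$ is independent, every vertex of $W_A\cap E$ differs from
$v_{2r}$ and has both neighbors in $Y_0$. It is thus a one-vertex free
piece of $Y_0$. Pass from $Y_0$ to $Y$ by removing
$|Y_0|-p_C=d_C-|W_A\cap O|$ vertices, one at a time. Each removal merges
two pieces, and the merged piece is free if both were. So the number of
free pieces drops by at most one at each step, and by (N1) it ends at no
less than
\begin{equation}\label{eq:count}
 |W_A\cap E|+|W_A\cap O|-d_C=m_A-1-d_C\ge p_A-1-d_C=d_B.
\end{equation}

Give color $A$ to $v_0$ and color $C$ to $Y$. Color $d_B$ of the free
pieces of $Y$ with the pattern $ABA\cdots A$, and all other pieces with
$BAB\cdots B$. If every piece had the second pattern, the $B$-class would
be $E$, and each use of the first pattern lowers its size by one. Hence
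$B$ occurs $r-d_B=p_B$ times, and the profile is $\mathbf p$.

By definition, a free piece contains no vertex of $W_B\cap E$. As $W_A$ is
independent, it also contains neither $v_{2r}$ nor a vertex of
$W_A\cap O$. All these vertices therefore lie in pieces with the second
pattern. In particular, $v_{2r},v_0,v_1$ receive $B,A,C$, so the coloring
is proper. Moreover, the sets
\[
 \{v_0\}\cup(W_A\cap O),\qquad W_B\cap E,\qquad W_C\cap Y
\]
consist of agreements, and they have at least $q_A$, $q_B$, and $q_C$
elements, respectively.
\end{proof}

\subsection{Induction on the length of the cycle}

\begin{proof}[Proof of Theorem~\ref{thm:quota}]
Use induction on $r$, and name the colors so that (N1) and (N2) hold. If
$p_A=1$, then $\mathbf p=(1,r,r)$ and the base coloring meets the quotas.
This covers $r=1$. By Proposition~\ref{prop:independent}, we may now
assume that $p_A\ge2$ and that $W_A$ contains two adjacent vertices.

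From $p_B+p_C\le2r-1$ and $p_B\ge p_C$ we get $p_C\le r-1$. Hence
$p_A+p_B\ge r+2>q_A+q_B$ by \eqref{eq:pair}. So $A$ or $B$ is slack, and by
(N2), $B$ is slack in either case.

Delete the two adjacent vertices of $W_A$ and join their other neighbors
by an edge. This gives a word on $C_{2r-1}$ with profile
$(m_A-2,m_B,m_C)$. The vector $(p_A-1,p_B-1,p_C)$ satisfies
\eqref{eq:target} for $r-1$. By induction, it is the profile of a proper
coloring meeting the quotas
\[
 \min\{p_A,q_A\}-1,\qquad \min\{p_B-1,q_B\}=q_B,\qquad \min\{p_C,q_C\}.
\]
Let $L\ne L'$ be the colors at the ends of the new edge. Restore the two
vertices so that the colors read $L,B,A,L'$ if $L=A$ or $L'=B$, and
$L,A,B,L'$ otherwise. The coloring is proper and has profile $\mathbf p$.
Both restored vertices lie in $W_A$, so it gains the one missing agreement
of color $A$.
\end{proof}

\subsection{Directed radii}

Write $(x)_+=\max\{x,0\}$.

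\begin{theorem}[Jiang et al.~\cite{jiang}]\label{thm:directed}
For every profile $\mathbf m$ on $C_{2r+1}$ and every nonempty family
$\mathcal Q$ of feasible profiles,
\[
 R(\mathbf m\to\mathcal Q)
 =2r+1-\max_{\mathbf p\in\mathcal Q}\sum_X\min\{p_X,q_X\},
\]
and the block word attains this value for all $\mathcal Q$ at once. In
particular, for feasible $\mathbf p$,
\[
 R(\mathbf m\to\mathbf p)
 =\sum_X\left\lfloor\frac{m_X}2\right\rfloor+\sum_X(q_X-p_X)_+,
\]
where the last sum has at most one nonzero term. If $\mathbf m$ is
feasible, then $R^{\mathrm w}(\mathbf m)=R(\mathbf m)$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:quota} for a maximizing $\mathbf p$.
A proper coloring of profile $\mathbf p$ has at most $p_X$ agreements of
color $X$ with any word, and at most $q_X$ with the block word. This gives
the lower bound. The second formula follows from
$\min\{p_X,q_X\}=q_X-(q_X-p_X)_+$. Two nonzero terms would give
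$q_X+q_{X'}>p_X+p_{X'}\ge r+1$, contrary to \eqref{eq:pair}. Finally, when
$\mathbf m$ is feasible, the choice $\mathbf p=\mathbf m$ attains the
largest possible agreement sum, $\sum_Xq_X$.
\end{proof}

\section{Concluding remarks}

The proof is constructive. It deletes monochromatic edges until the
chosen color is needed only once or has an independent class, writes down
a target, and restores the deleted edges. Apart from
Lemma~\ref{lem:halving}, the only global step is the count
\eqref{eq:count}, which is the reason for choosing a color with
$p_A\le m_A$.

The interpolation lemma \cite[Lemma~3.8]{jiang}, which concerns the
profiles of extensions of a partial coloring, is of independent interest.
Our argument avoids it and does not reprove it.

\end{document}
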